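\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem*{MainThm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{tr}}
\newcommand{\uSO}{\widetilde{\mathrm{SO}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\gsl}{\mathfrak{sl}}

\begin{document}

\title[Low-dimensional isometric $\mathrm{SO}_0(p,q)$-actions]
{A short proof of the rigidity of low-dimensional isometric
  $\mathrm{SO}_0(p,q)$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{57S20, 53C50, 53C24}
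\keywords{Isometric actions, simple Lie groups, Borel density, framings}

\begin{abstract}
  Let $\uSO_0(p,q)$, with $n=p+q\geq 5$, act isometrically and with a
  dense orbit on a complete weakly irreducible pseudo-Riemannian
  manifold $M$ of finite volume and dimension $n(n+1)/2$. \'Olafsson
  and Quiroga-Barranco proved, in the analytic category, that $M$ is
  finitely covered by a lattice quotient of $\uSO_0(p+1,q)$ or
  $\uSO_0(p,q+1)$. We give a short proof of their theorem, including
  its metric statement and the case $(p,q)=(3,1)$. Gromov's
  construction of Killing fields is replaced by an explicit framing.
  The argument applies to smooth manifolds and gives a covering of
  degree at most two.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Let $G$ be a connected non-compact simple Lie group with Lie algebra
$\g$. If $G$ maps non-trivially into a semisimple Lie group $H$ and
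$\Gamma\subset H$ is a lattice, then $G$ acts on $H/\Gamma$ preserving
the finite volume pseudo-Riemannian metric defined by the Killing
form. One aim of Zimmer's program is to decide when an isometric
$G$-action must come from such an example; see
\cite{Gromov,Zimmer-Lorentz,Zimmer-rigid}, and
\cite{Quiroga-Annals,Quiroga-Z} for results under geometric conditions
transverse to the orbits.

\'Olafsson and Quiroga-Barranco \cite{OQ} found a condition in terms
of dimension. Write $m(\g)$ for the least dimension of a non-trivial
$\g$-module carrying an invariant scalar product, by which we always
mean a non-degenerate symmetric bilinear form. Call a connected
pseudo-Riemannian manifold weakly irreducible if its restricted
holonomy group preserves no proper non-zero non-degenerate subspace.
Those authors showed that $\dim(M)\geq\dim(G)+m(\g)$ for
non-transitive analytic isometric actions with a dense orbit on
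complete weakly irreducible manifolds of finite volume. Their main
result describes the case of equality for the simply connected group
$\uSO_0(p,q)$. We reprove it in the following form. Here and below,
$X^*$ is the vector field whose flow is the action of $\exp(tX)$.

\begin{MainThm}
  Let $p,q\geq 1$ and $n=p+q$, where either $n\geq 5$ or
  $(p,q)=(3,1)$. Then $m(\so(p,q))=n$. Let $G=\uSO_0(p,q)$ act
  smoothly, isometrically and with a dense orbit on a connected,
  complete, weakly irreducible pseudo-Riemannian manifold $M$ of
  finite volume, with
  \[
  \dim(M)=\dim(G)+m(\so(p,q))=\frac{n(n+1)}{2}.
  \]
  Then, for $H$ one of the groups $\uSO_0(p+1,q)$ and $\uSO_0(p,q+1)$,
  there are a non-trivial homomorphism $G\to H$, a lattice
  $\Gamma\subset H$ and a smooth $G$-equivariant covering
  $\varphi:H/\Gamma\to M$ of degree at most two, with the following
  properties.
  \begin{enumerate}
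  \item If $M$ and its metric are analytic, so is $\varphi$.
  \item Suppose that $n\geq 5$, or that $(p,q)=(3,1)$ and
    $X^*\perp Y^*$ for all $X\in\su(2)$ and $Y\in i\su(2)$ in
    $\gsl(2,\C)\simeq\so(3,1)$. After the metric of $M$ is multiplied
    by suitable non-zero constants on the tangent and normal bundles
    of the orbits, $\varphi$ is a local isometry for the metric given
    by the Killing form of $H$.
  \end{enumerate}
\end{MainThm}

This is slightly more than is stated in \cite{OQ}: analyticity is not
assumed, the degree is bounded, and the orthogonality condition for
$(3,1)$ is needed only for the metric statement.

The proof in \cite{OQ} obtains Killing fields on the universal cover
of $M$ from Gromov's theory of rigid geometric structures, and then
determines the centralizer of the action through a case analysis.
Quiroga-Barranco \cite{Quiroga-JLT} later shortened the second step,
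keeping Gromov's theory and analyticity. Neither step occurs here. We
work with the linear map $A_x$ that sends $X\in\g$ to the restriction
of $\nabla X^*$ to the normal space of the orbit at $x$. Borel density
and a dimension count show that $A_x$ maps $\g$ bijectively onto the
orthogonal Lie algebra of that space
(Sections~\ref{section-maps} and~\ref{section-normal}). This singles
out a normal frame up to sign. Together with the fields $X^*$, the
frame spans the Lie algebra of $H$, and integrating it gives the
covering (Section~\ref{section-proof}).
Appendix~\ref{section-algebra} contains the linear algebra. Beyond
textbook facts, we quote only Palais' integration theorem for vector
fields; no result of \cite{OQ} is assumed.

Several ingredients are known. Lemma~\ref{lemma-Borel} is the
recurrence form of Borel's density theorem \cite{Furstenberg,Dani}.
Its use on stabilizers and on the metric of the orbits goes back to
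\cite{Zimmer-Lorentz,Gromov,Szaro,Zeghib}, and the non-degeneracy of
the orbits in Lemma~\ref{lemma-orbits} is in \cite{Quiroga-Z}. The map
$A$ is O'Neill's tensor \cite{ONeill}. Up to a constant it is the
adjoint of the $2$-form $\Omega$ of \cite{OQ}, where the same
coincidence of dimensions is used. Equivariant framings are a familiar
route to homogeneity in higher rank, where they come from cocycle
superrigidity \cite{Feres-Labourie,Goetze-Spatzier,RHW}; in \cite{RHW}
too, Borel density makes the brackets of the frame constant. Our
contribution is the direct construction of the framing from $A$, which
works in every real rank.

\section{Isometric actions of simple Lie groups and equivariant maps}
\label{section-maps}
\noindent
Throughout this section $G$ is any connected non-compact simple Lie
group. It acts smoothly, isometrically and with a dense orbit on a
connected pseudo-Riemannian manifold $M$ of finite volume. We write
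$\langle\cdot,\cdot\rangle$ for the metric and $\nabla$ for the
Levi-Civita connection. All modules are real and finite dimensional.

The first lemma is the only dynamical input. We state it without the
dense orbit, so that it applies to invariant open subsets and finite
coverings of $M$.

\begin{lemma}\label{lemma-Borel}
  Let $G$ act isometrically on a pseudo-Riemannian manifold $N$ of
  finite volume. Let $f$ be a continuous equivariant map from $N$ to a
  $G$-module $W$, or to a Grassmannian of $W$. Then every value of $f$
  is fixed by $G$. In particular, $f$ is constant if there is a dense
  orbit.
\end{lemma}
\begin{proof}
  The module $W$ embeds equivariantly in $\mathbb{P}(W\oplus\R)$, and
  its Grassmannians embed in the spaces $\mathbb{P}(\wedge^kW)$. So we
  may assume that $f$ takes values in the projective space of a
  module. Let $X\in\g$ be nilpotent; it acts nilpotently on that
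  module. For $w\neq 0$ the curve $e^{tX}w$ is polynomial, so as
  $t\to\infty$ the line $[e^{tX}w]$ converges to a line fixed by
  $\exp(\R X)$. By Poincar\'e recurrence, almost every $x\in N$ is the
  limit of a sequence $\exp(t_jX)x$ with $t_j\to\infty$. Hence $f(x)$
  is fixed by $\exp(\R X)$ for almost every $x$, and by continuity for
  every $x$. The nilpotent elements span a non-zero ideal of $\g$, so
  these one-parameter subgroups generate $G$.
\end{proof}

The next lemma will be applied twice.

\begin{lemma}\label{lemma-injective}
  Let $F\to M$ be a $G$-vector bundle of rank less than $2\dim(G)$,
  with an invariant scalar product on its fibers. Let
  $\phi_x:\g\to F_x$ be a continuous family of linear maps, not all
  zero, such that $\phi_{gx}(\Ad(g)X)=g\phi_x(X)$. Then
  $\langle\phi_x(X),\phi_x(Y)\rangle$ is an invariant scalar product on
  $\g$ that does not depend on $x$. In particular, every $\phi_x$ is
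  injective.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lemma-Borel} this form is invariant and independent of
  $x$. Its radical is an ideal, so it is enough to show that the form
  is not zero. On the invariant open set where $\phi_x$ has maximal
  rank, the map $x\mapsto\ker\phi_x$ is continuous and equivariant. By
  Lemma~\ref{lemma-Borel} again, $\ker\phi_x$ is a proper ideal there,
  and so it is zero. For such $x$ the subspace $\phi_x(\g)$ has more
  than half the dimension of $F_x$, and cannot be totally isotropic.
\end{proof}

Let $T_x\OO=\{X^*_x : X\in\g\}$ be the tangent space to the orbit
through $x$.

\begin{lemma}\label{lemma-orbits}
  Suppose that $\dim(G)<\dim(M)<2\dim(G)$.
  \begin{enumerate}
  \item The form $b(X,Y)=\langle X^*,Y^*\rangle$ is constant on $M$
    and is an invariant scalar product on $\g$. Hence the action is
    locally free and $TM=T\OO\oplus T\OO^\perp$.
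  \item The formula $A_x(X)v=\nabla_vX^*$ defines a smooth equivariant
    family of linear maps $A_x:\g\to\so(T_x\OO^\perp)$.
  \item If $M$ is weakly irreducible, the maps $A_x$ are not all zero.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), apply Lemma~\ref{lemma-injective} to $F=TM$ and
  $\phi_x(X)=X^*_x$.

  As $X^*$ is a Killing field, $\nabla X^*$ is skew-symmetric. As
  $\langle X^*,X^*\rangle$ is constant,
  $\langle\nabla_{X^*}X^*,v\rangle=-\langle\nabla_vX^*,X^*\rangle=0$
  for every $v$. Polarizing $\nabla_{X^*}X^*=0$ gives
  $\nabla_{Y^*}X^*=\frac12[Y^*,X^*]$, which is tangent to the orbits.
  Thus $\nabla X^*$ preserves $T\OO$, and therefore also $T\OO^\perp$.
  The family $A$ is equivariant because $G$ preserves $\nabla$. This
  proves (2).

  If $A=0$, then $\nabla_vX^*\in T\OO$ for all $v\in TM$ and $X\in\g$.
  So the proper non-degenerate subbundle $T\OO$ is parallel, and $M$ is
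  not weakly irreducible.
\end{proof}

\section{Structure of the normal bundle for low-dimensional
  $\uSO_0(p,q)$-actions}
\label{section-normal}
\noindent
From now on $G$ and $M$ are as in the Main Theorem. Since
$n<n(n-1)/2=\dim(G)$, Lemma~\ref{lemma-orbits} applies, and
$T\OO^\perp$ has rank $n$. We first turn $A$ into a family of Lie
algebra isomorphisms.

\begin{lemma}\label{lemma-rho}
  There is an invertible linear map $T:\g\to\g$, commuting with
  $\Ad(G)$, such that $\rho_x=A_x\circ T$ is an isomorphism of Lie
  algebras $\g\to\so(T_x\OO^\perp)$ for every $x\in M$.
\end{lemma}
\begin{proof}
  The bundle $\so(T\OO^\perp)$ has rank $n(n-1)/2=\dim(G)$, and the
  trace form is an invariant scalar product on it. By
  Lemmas~\ref{lemma-injective} and~\ref{lemma-orbits}(3), every $A_x$
  is bijective. So we can define a second Lie bracket on $\g$ by
  \[
  \mu(X,Y)=A_x^{-1}[A_x(X),A_x(Y)].
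  \]
  By Lemma~\ref{lemma-Borel}, with $W=\Hom(\wedge^2\g,\g)$, the bracket
  $\mu$ is independent of $x$ and $\Ad(G)$-invariant. Hence each
  $\ad(X)$ is a derivation of $(\g,\mu)$. This Lie algebra is
  isomorphic to $\so(T_x\OO^\perp)$, and so is semisimple. Therefore
  $\ad(X)=\mu(TX,\cdot)$ for a unique $TX\in\g$. The map $T$ is linear
  and injective, and by uniqueness it commutes with $\Ad(G)$. It
  follows that $T[X,Y]=[X,TY]=\mu(TX,TY)$, which is the assertion.
\end{proof}

Fix $x_0\in M$, put $V=T_{x_0}\OO^\perp$, and identify $\g$ with
$\so(V)$ by means of $\rho_{x_0}$. Since $G$ is simply connected, it
then acts on $V$ by linear isometries, and $gXg^{-1}=\Ad(g)X$. Consider
the set of normal frames adapted to $\rho$:
\[
\widehat{M}=\{(x,\xi) : \xi:V\to T_x\OO^\perp
\text{ is an isometry, and } \xi X\xi^{-1}=\rho_x(X)
\text{ for all } X\in\g\}.
\]

\begin{lemma}\label{lemma-cover}
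  The projection $\widehat{M}\to M$ is a double covering, and
  \[
  g(x,\xi)=(gx,\,dg_x\circ\xi\circ g^{-1})
  \]
  defines a lift of the $G$-action to $\widehat{M}$.
\end{lemma}
\begin{proof}
  The homomorphism $\Ad:\mathrm{O}(V)\to\Aut(\g)$ has kernel
  $\{\pm I\}$. Its image is an open, hence closed, subgroup, because
  all derivations of $\g$ are inner. Trivialize $T\OO^\perp$
  isometrically as $U\times V$ over a small connected open set $U$.
  Then $\rho$ becomes a smooth map $U\to\Aut(\g)$, and the part of
  $\widehat{M}$ over $U$ is $\{(x,\xi):\Ad(\xi)=\rho_x\}$. This is
  either empty or a double covering of $U$. Since $M$ is connected and
  $(x_0,I)\in\widehat{M}$, it is never empty. The formula for the
  action preserves $\widehat{M}$ because
  $\rho_{gx}(\Ad(g)X)=dg_x\circ\rho_x(X)\circ dg_x^{-1}$.
\end{proof}

Let $P$ be a connected component of $\widehat{M}$, with the metric
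lifted from $M$. It is complete, has finite volume, and carries an
isometric $G$-action. For $u\in V$, let $u^*$ be the vector field on
$P$ whose value at $(x,\xi)$ is the lift of $\xi(u)$. Put
$\h=\g\oplus V$, and for $Z=X+u\in\h$ put $Z^*=X^*+u^*$. By
construction, $Z\mapsto Z^*_y$ is an isomorphism $\h\to T_yP$ for every
$y\in P$, and
\begin{equation}\label{eq-frame}
  g_*Z^*=(gZ)^*,\qquad
  \langle (X+u)^*,(Y+v)^*\rangle=b(X,Y)+\langle u,v\rangle,
\end{equation}
where $G$ acts on the summand $\g$ by $\Ad$. The brackets of this
framing turn out to be constant.

\begin{lemma}\label{lemma-bracket}
  There is a Lie bracket on $\h$ such that $[Z^*,Z'^*]=-[Z,Z']^*$ for
  all $Z,Z'\in\h$. It extends the bracket of $\g$, and satisfies
  $[X,u]=Xu$ for $X\in\g$ and $u\in V$, and $0\neq[V,V]\subset\g$.
\end{lemma}
\begin{proof}
  Differentiating the first identity in \eqref{eq-frame} gives
  $[X^*,Y^*]=-[X,Y]^*$ and $[X^*,u^*]=-(Xu)^*$. For $u,v\in V$ and
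  $y=(x,\xi)\in P$, write
  \[
  [u^*,v^*]_y=-\bigl(\sigma_y(u,v)+\tau_y(u,v)\bigr)^*_y,
  \qquad \sigma_y(u,v)\in\g,\quad \tau_y(u,v)\in V.
  \]
  The map $y\mapsto\tau_y\in\Hom(\wedge^2V,V)$ is equivariant, so by
  Lemma~\ref{lemma-Borel} each $\tau_y$ is a homomorphism of
  $G$-modules. But $\wedge^2V\simeq\g$ is irreducible and of larger
  dimension than $V$. Hence $\tau_y=0$.

  Since $u^*$ and $v^*$ are orthogonal to $X^*$, we have at $y$
  \begin{align*}
    b(\sigma_y(u,v),X)
    &=-\langle\nabla_{u^*}v^*-\nabla_{v^*}u^*,X^*\rangle
    =2\langle\nabla_{u^*}X^*,v^*\rangle\\
    &=2\langle A_x(X)\xi u,\xi v\rangle
    =2\langle (T^{-1}X)u,v\rangle .
  \end{align*}
  Thus $\sigma_y$ is non-zero and independent of $y$, and we set
  $[u,v]=\sigma_y(u,v)$. The Jacobi identity on $\h$ is inherited from
  that of vector fields.
\end{proof}

\section{Proof of the Main Theorem}
\label{section-proof}
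\noindent
We keep the notation of Section~\ref{section-normal}. By
Lemma~\ref{lemma-m}, $m(\so(p,q))=n$ and $V$ has signature $(p,q)$ or
$(q,p)$. By Lemmas~\ref{lemma-bracket} and~\ref{lemma-h}, $\h$ is
isomorphic to $\so(p+1,q)$ or $\so(p,q+1)$. Let $H$ be the
corresponding simply connected group, and let $G\to H$ be the
non-trivial homomorphism that integrates the inclusion $\g\subset\h$.

\subsection{The covering}
We use the following classical result of Palais
\cite[Chapter~IV]{Palais}; see also \cite[Proposition~8 and
Theorem~9]{Loos}.

\begin{theorem}[Palais]\label{thm-Palais}
  Let $H$ be a simply connected Lie group, and let $Z\mapsto Z^*$ be
  an anti-homomorphism from its Lie algebra $\h$ to the smooth vector
  fields on a manifold. If $\h$ is spanned by elements $Z$ for which
  $Z^*$ is complete, then $H$ acts smoothly on the left on the
  manifold, with $\exp(tZ)$ acting as the flow of $Z^*$ for every
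  $Z\in\h$.
\end{theorem}

The fields $X^*$ with $X\in\g$ are complete, since they come from the
$G$-action. Let $u\in V$ and $Z\in\h$. The scalar products in
\eqref{eq-frame} are constant, so Koszul's formula reduces to
\[
\langle\nabla_{u^*}u^*,Z^*\rangle
=\langle[Z^*,u^*],u^*\rangle=-\langle[Z,u]^*,u^*\rangle .
\]
This vanishes for $Z\in\g$ because $Z$ is skew-symmetric on $V$, and
for $Z\in V$ because $[V,V]\subset\g$. So the integral curves of $u^*$
are geodesics. Since $P$ is complete, so is $u^*$.

Theorem~\ref{thm-Palais} now gives an action of $H$ on $P$. The fields
$Z^*$ form a framing, so the orbits are open and the stabilizers are
discrete. As $P$ is connected, $P=H/\Gamma$ for a discrete subgroup
$\Gamma$. The $G$-action on $P$ agrees with the one induced by
$G\to H$, since both are generated by the fields $X^*$. Hence the
projection $\varphi:H/\Gamma=P\to M$ is a $G$-equivariant covering of
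degree at most two.

The fields $Z^*$ lift to the right-invariant fields on $H$. By
\eqref{eq-frame}, the metric of $M$ therefore lifts to the
right-invariant metric on $H$ with value
$b\oplus\langle\cdot,\cdot\rangle$ at the identity. Its volume is a
Haar measure on the unimodular group $H$, and $P$ has finite volume.
Thus $\Gamma$ is a lattice.

\subsection{Analyticity and the metric}
A right-invariant metric on $H$ is analytic. A local isometry is linear
in normal coordinates, and these are analytic for analytic metrics.
This proves (1).

Under the hypotheses of (2), Lemma~\ref{lemma-forms} shows that $b$ is
a non-zero multiple of the Killing form of $\g$. By
Lemma~\ref{lemma-h}, the Killing form of $\h$ is then
$K=ab\oplus k\langle\cdot,\cdot\rangle$ for some non-zero real numbers
$a$ and $k$. Multiply the metric of $M$ by $a$ on $T\OO$ and by $k$ on
$T\OO^\perp$. The result lifts to the right-invariant metric on $H$
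with value $K$ at the identity, which is the bi-invariant Killing
metric. This proves (2) and completes the proof. \qed

\appendix
\section{Linear algebra of $\so(p,q)$}
\label{section-algebra}
\noindent
Let $p,q,n$ be as in the Main Theorem, and let $V$ have a scalar
product of signature $(p,q)$ or $(q,p)$. We use the following standard
facts. The Lie algebra $\so(V)$ is simple, and so is its
complexification if $n\geq 5$. Its Killing form is $(n-2)\Tr(XY)$,
which has positive index $pq$. Only scalar endomorphisms of $V$ commute
with $\so(V)$. The formula
$(u\wedge v)w=\langle u,w\rangle v-\langle v,w\rangle u$ identifies the
modules $\wedge^2V$ and $\so(V)$, and for $X\in\so(V)$ we have
\begin{equation}\label{eq-wedge}
  [X,u\wedge v]=Xu\wedge v+u\wedge Xv,\qquad
  \Tr(X(u\wedge v))=-2\langle Xu,v\rangle .
\end{equation}

\begin{lemma}\label{lemma-m}
  Let $W$ have a scalar product, and let $\so(p,q)\to\so(W)$ be a
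  non-zero homomorphism. Then $\dim(W)\geq n$, and if $\dim(W)=n$ the
  signature of $W$ is $(p,q)$ or $(q,p)$. In particular,
  $m(\so(p,q))=n$.
\end{lemma}
\begin{proof}
  The homomorphism is injective, so $\dim(W)\geq n$. If $W$ has
  signature $(r,s)$ with $r+s=n$, the homomorphism is bijective.
  Comparing Killing forms gives $rs=pq$, and hence $\{r,s\}=\{p,q\}$.
  The module $\R^{p,q}$ attains the bound.
\end{proof}

The next lemma recognizes the classical decomposition of $\so(p+1,q)$
and $\so(p,q+1)$; compare the appendix of \cite{OQ}.

\begin{lemma}\label{lemma-h}
  Let $\h=\so(V)\oplus V$ be a Lie algebra with $\so(V)$ as a
  subalgebra, such that $[X,u]=Xu$ for $X\in\so(V)$ and $u\in V$, and
  $0\neq[V,V]\subset\so(V)$. Then $\h$ is isomorphic to $\so(p+1,q)$ or
  $\so(p,q+1)$. Its Killing form is
  \[
  K(X+u,Y+v)=(n-1)\Tr(XY)+k\langle u,v\rangle
  \]
  for some real number $k\neq 0$.
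\end{lemma}
\begin{proof}
  We have $K(X,u)=0$, because $\ad(X)\ad(u)$ interchanges the two
  summands. Taking traces on each summand gives
  $K(X,Y)=(n-2)\Tr(XY)+\Tr(XY)$. The restriction of $K$ to $V$ is
  $\so(V)$-invariant, so it equals $k\langle\cdot,\cdot\rangle$ for
  some $k\in\R$. By invariance of $K$ and \eqref{eq-wedge},
  \[
  (n-1)\Tr(X[u,v])=K(X,[u,v])=K(Xu,v)=-\tfrac{k}{2}\Tr(X(u\wedge v))
  \]
  for all $X\in\so(V)$. Hence $[u,v]=c\,u\wedge v$ with
  $c=-k/(2n-2)$, and $c\neq 0$ since $[V,V]\neq 0$. Form the orthogonal
  sum $V\oplus\R e$ with $\langle e,e\rangle=c$. By \eqref{eq-wedge}
  for this space, $[X,e\wedge u]=e\wedge Xu$ and
  $[e\wedge u,e\wedge v]=c\,u\wedge v$. So $X+u\mapsto X+e\wedge u$ is
  an isomorphism of $\h$ onto $\so(V\oplus\R e)$.
\end{proof}

\begin{lemma}\label{lemma-forms}
  Let $b$ be an invariant scalar product on $\so(p,q)$. Suppose that
  $n\geq 5$, or that $(p,q)=(3,1)$ and $b(\su(2),i\su(2))=0$. Then $b$
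  is a real multiple of the Killing form.
\end{lemma}
\begin{proof}
  The two forms differ by an endomorphism of the adjoint module. For
  $n\geq 5$ this is a real scalar, by Schur's lemma. For $\gsl(2,\C)$
  it is a complex scalar, so $b(X,Y)=\mathrm{Re}(\lambda\Tr(XY))$ for
  some $\lambda\in\C$, with the trace taken on $\C^2$. If
  $0\neq X\in\su(2)$, then $\Tr(X^2)<0$ and
  $0=b(X,iX)=-\mathrm{Im}(\lambda)\Tr(X^2)$. Hence $\lambda$ is real.
\end{proof}

\end{document}
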